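\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Optimal Gap and Exact Capacity Results for Gaussian Broadcast Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian broadcast interference channel (GBIC) is a two-receiver broadcast channel in which one receiver also hears a point-to-point transmission. When the interfered receiver is the stronger one, Liu and Erkip showed that superposition coding with rate splitting comes within half a bit of the sum capacity and, for strong interference, of the capacity region. Here both gaps are reduced to $\frac{\log_2 e}{2e}\approx 0.265$ bit, this constant is shown to be the best possible, and the result on the region is extended to weak interference. The main step is that a white Gaussian input loses at most $0.265$ bit per dimension against arbitrary additive noise, which is the sharp form of the half-bit bound of Zamir and Erez. The gap is then removed altogether on a part of the region. If the non-interfered broadcast receiver has rate zero, the GBIC is the Gaussian Z interference channel. For weak interference, its capacity region is determined exactly wherever the interfered user has rate above $1.5$ bits, and in its entirety whenever the signal-to-interference-plus-noise ratio of that user is at least $7$. This converse rests on a new bound on mutual information in terms of the Fisher information of the noise.
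\end{abstract}

\section{Introduction}
The broadcast interference channel combines two basic multi-user models. One transmitter serves two receivers, and a second transmitter, serving a third receiver, disturbs the broadcast. The Gaussian case was studied by Shang and Poor \cite{SP} and by Liu and Erkip \cite{LE}, in whose model only one broadcast receiver is disturbed. Suppose that this receiver remains the stronger of the two when interference is counted as noise. Liu and Erkip showed that superposition coding combined with Han-Kobayashi rate splitting \cite{HK} is then within half a bit of the sum capacity \cite[Theorem 6]{LE}, and within half a bit of the capacity region if interference is strong \cite[Corollary 4]{LE}. We know of no later improvement.

The half bit comes from a theorem of Zamir and Erez \cite{ZE}: on any additive noise channel, a white Gaussian input is within half a bit of capacity. They also noted that the worst loss over colored \emph{Gaussian} noises is only $\frac{\log_2e}{2e}$ bit. Gavalakis, Kontoyiannis and Madiman \cite{GKM} improved the half bit at low signal-to-noise ratio and for identically distributed input and noise, but not in general.

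An exact solution of the GBIC would include that of the Gaussian Z interference channel (GZIC) with weak interference, a problem that goes back to Sato \cite{Sato} and Costa \cite{Costa85}. Its two corner points are known \cite{Sato,Sason,PW}, the slopes at these corners have been bounded \cite{GN,GNN}, and the region is known to within half a bit per user \cite{ETW}. The best known inner bound uses Gaussian inputs with power control \cite{Noiseberg,CGNN}. Costa, Nair, Ng and Wang \cite{CNNW} proposed an extremal inequality that would imply its optimality, and J.~Liu \cite{JLiu} showed that this inequality fails for some parameters. General solutions have been announced in the preprints \cite{Pre1,Pre2}, which we have not verified and do not use. Apart from these announcements, we know of no result that identifies a point of the trade-off curve strictly between the two corners.

In this paper, we first prove two inequalities for independent random vectors. The first shows that no noise is worse for a white Gaussian input than colored Gaussian noise. The second bounds the mutual information of an additive noise channel by the Gaussian formula, with the noise variance replaced by the inverse Fisher information. It has no additive error term once the resulting signal-to-noise ratio is at least $7$.

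We next apply the first inequality to the GBIC. It replaces the half bit of \cite{LE} by $\frac{\log_2e}{2e}$ and removes the assumption of strong interference. A scheme with power control shows that no smaller constant is valid. In particular, the inner bound of \cite{LE} is not the capacity region in general. The second inequality shows that this inner bound is nevertheless exact on the GZIC face of the region, whenever interference is weak and the interfered user has rate above $1.5$ bits. We do not determine the GZIC boundary below this rate, nor the full three-dimensional capacity region.

The channel model is given in Section II and the two inequalities in Section III. Section IV establishes the optimal gap and Section V the exact results. Section VI concludes the paper, and the longer proofs are in the appendices.

\emph{Notation}: Logarithms are natural and rates are in nats unless bits are specified. We write $[x]^+=\max\{x,0\}$, $\C(x)=\frac12\ln(1+x)$ and
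\[
\kappa=\tfrac{1}{2e}\quad(\approx 0.265\text{ bit}).
\]
Random vectors take values in $\mathbb{R}^n$ and have finite second moments. The vector $Z$ is standard Gaussian and independent of everything else, and $\varphi_t$ is the density of $\sqrt tZ$. We set $\Var(X)=E|X-EX|^2$. If $X$ has density $p$, its score is $-\nabla\ln p$ and its Fisher information is $J(X)=E|\nabla\ln p(X)|^2$.

\section{Channel Model}
The GBIC of \cite{LE} is
\begin{equation}
Y_1=X_1+Z_1,\qquad Y_2=\sqrt aX_1+\sqrt bX_2+Z_2,\qquad Y_3=X_2+Z_3, \label{channel}
\end{equation}
where $a,b>0$ and the $Z_j$ are independent i.i.d.\ $\mathcal N(0,1)$ processes. The messages $W_1,W_2,W_3$ are independent and uniform, and receiver $j$ decodes $W_j$. The codeword $X_1^n$ is a function of $(W_1,W_2)$ and $X_2^n$ is a function of $W_3$, subject to the block power constraints $E|X_i^n|^2\le nP_i$ with $P_i>0$. Let $\mathcal K$ be the capacity region for vanishing average error probability, and let $C_s$ be the sum capacity.

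For $x\in[0,P_1]$ and $v\in[0,P_2]$, let $\mathcal S(x,v)$ be the set of non-negative $(R_1,R_2,R_3)$ satisfying
\begin{align*}
R_1&\le \C(P_1)-\C(x)\\
R_2&\le \C\left(\tfrac{ax}{1+bv}\right)\\
R_3&\le \C(P_2)\\
R_2+R_3&\le \C(ax+bP_2)-\C(bv)+\C(v),
\end{align*}
and let $\mathcal S=\bigcup_{x,v}\mathcal S(x,v)$. Here $x$ is the power assigned to receiver 2 and $v$ is the private power of transmitter 2. If $a\ge1+bP_2$, then $\mathcal S\subseteq\mathcal K$ \cite[Corollary 3]{LE}, and the largest sum rate in $\mathcal S$ is \cite[Proposition 6]{LE}
\[
R_s=\begin{cases}\C\left(\frac{aP_1}{1+bP_2}\right)+\C(P_2),& b<1\\[2pt]
\min\{\C(aP_1+bP_2),\ \C(aP_1)+\C(P_2)\},& b\ge1.\end{cases}
\]

Removing receiver 1 leaves the GZIC, whose capacity region is $\mathcal K_Z=\{(R_2,R_3):(0,R_2,R_3)\in\mathcal K\}$. For every $a$, it contains the Han-Kobayashi region with Gaussian inputs and no power control \cite{HK},
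\[
\mathcal Z=\{(R_2,R_3):(0,R_2,R_3)\in\mathcal S(P_1,v)\text{ for some }v\in[0,P_2]\}.
\]

\section{Two Entropy Inequalities}
In this section, we state the inequalities on which all of our converses rest. Besides the entropy power inequality (EPI) and de Bruijn's identity $\frac{d}{dt}h(X+\sqrt tZ)=\frac12J(X+\sqrt tZ)$, we use the standard facts \cite{DCT,GSV}
\begin{align}
h(X)&\ge\tfrac n2\ln\tfrac{2\pi en}{J(X)},\label{stam}\\
\tfrac{n}{J(X+\sqrt tZ)}&\ge\tfrac n{J(X)}+t,\label{fii}\\
J(X+Z)&=n-E\Var(X|X+Z).\label{brown}
\end{align}

\begin{theorem}\label{thm:replace}
Let $X$ and $N$ be independent. For all $t>0$ and $y\in(0,1]$,
\begin{equation}
h\big(X+N+\sqrt{t(1-y)e^y}\,Z\big)\le h(X+\sqrt tZ)+\frac{E|N|^2}{2te^y}.\label{replace}
\end{equation}
In particular, if $E|N|^2\le nt$, then
\begin{equation}
h(X+N)\le h(X+\sqrt tZ)+n\kappa.\label{replace0}
\end{equation}
\end{theorem}
\begin{IEEEproof}
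See Appendix \ref{app:replace}.
\end{IEEEproof}

\begin{remark}
Read $X$ as noise and $N$ as a channel input. Then (\ref{replace0}) is the theorem of \cite{ZE} with $\kappa$ in place of half a bit. The colored Gaussian case considered there shows that no smaller constant holds for all $n$. Indeed, let $X$ be Gaussian with variance $\epsilon$ in $k$ coordinates and $1/\epsilon$ in the others, and let $N$ be Gaussian with variance $nt/k$ in the same $k$ coordinates and zero elsewhere. As $\epsilon\to0$, the difference $h(X+N)-h(X+\sqrt tZ)$ tends to $\frac k2\ln\frac nk$. After division by $n$, this tends to $\kappa$ as $k/n\to1/e$.
\end{remark}

\begin{theorem}\label{thm:fisher}
Let $S$ have a smooth positive density and satisfy $J(S)\le n/\theta$ for some $\theta>0$. Let $N$ be independent of $S$ with $\Var(N)\le nQ$. Then
\begin{align}
\tfrac1nI(N;S+N)&\le \C(Q/\theta)+\kappa,\label{fisher1}\\
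\tfrac1nI(N;S+N)&\le \max\{\C(Q/\theta),\ \C(7)\}.\label{fisher2}
\end{align}
\end{theorem}
\begin{IEEEproof}
We may take $EN=0$ and $Q>0$. By (\ref{replace0}), de Bruijn's identity and (\ref{fii}),
\[
I(N;S+N)-n\kappa\le h(S+\sqrt QZ)-h(S)\le\frac n2\int_0^Q\frac{dt}{\theta+t}=n\C(Q/\theta).
\]
For (\ref{fisher2}), see Appendix \ref{app:fisher}.
\end{IEEEproof}

\begin{remark}\label{rem:threshold}
For $Q\ge7\theta$, the bound (\ref{fisher2}) is attained by white Gaussian $S$ and $N$. The number $7$ cannot be replaced by any number below $3.92$. To see this, take $\theta=1$ and let $S$ be Gaussian, with variance just above $\tau$ in a fraction $\tau$ of the coordinates and very large variance elsewhere. Water-filling gives a rate close to $\tau\C(Q/\tau^2)$. This exceeds $\C(Q)$ for $\tau$ slightly below $1$ whenever $\ln(1+Q)<2Q/(1+Q)$, which holds for $0<Q\le3.92$.
\end{remark}

\section{The Optimal Gap}
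In this section, we determine how far $\mathcal S$ can be from $\mathcal K$. We first collect bounds that hold for all channel parameters.

\subsection{Basic Converse Bounds}
Fix a code of length $n$ and put $S=\sqrt bX_2^n+Z_2^n$. Define $x\in[0,P_1]$ by
\[
I(X_1^n;Y_1^n|W_1)=n\C(x).
\]
If $b\ge1$, put $v=0$. If $b<1$, define $v$ by
\[
E\Var(X_2^n|S)=\frac{nv}{1+bv}.
\]
Comparison with the linear estimator shows that $v\in[0,P_2]$. (Estimation error was used earlier to quantify interference in \cite{BPS}.)

\begin{lemma}\label{lem:interferer}
$J(S)\le n/(1+bv)$, and $I(X_2^n;Y_3^n)-I(X_2^n;S)\le n[\C(v)-\C(bv)]$.
\end{lemma}
\begin{IEEEproof}
The first claim follows from (\ref{brown}). For $b\ge1$, the second is the data processing inequality. For $b<1$, let $S'=\sqrt{1-b}X_2^n+Z$. The vector $\sqrt bS+\sqrt{1-b}S'$ is a sufficient statistic of $(S,S')$ for $X_2^n$, and it has the same conditional law as $Y_3^n$. The difference therefore equals $I(X_2^n;S'|S)$. By the maximum entropy bound, this is at most $n\C\big(\frac{(1-b)v}{1+bv}\big)=n[\C(v)-\C(bv)]$.
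\end{IEEEproof}

Fano's inequality and Lemma \ref{lem:interferer} give
\begin{align}
R_1&\le\C(P_1)-\C(x),\qquad R_3\le\C(P_2),\label{F1}\\
nR_2&\le I(X_1^n;Y_2^n|W_1)=h(Y_2^n|W_1)-h(S),\label{F2}\\
n(R_2+R_3)&\le h(Y_2^n|W_1)-\tfrac n2\ln2\pi e+n[\C(v)-\C(bv)].\label{F3}
\end{align}
Here and below we omit the vanishing Fano terms. They are removed by passing to a subsequence of codes along which $x$ and $v$ converge. Since $I(X_1^n;Y_2^n|W_1)\le I(X_1^n;Y_2^n)$, Lemma \ref{lem:interferer} and (\ref{fisher1}) also give
\begin{equation}
R_2\le\C\left(\tfrac{aP_1}{1+bv}\right)+\kappa.\label{F4}
\end{equation}

\subsection{GBIC with $a\ge1+bP_2$}
\begin{theorem}\label{thm:gap}
Let $a\ge1+bP_2$. Put $\kappa'=0$ if $b\ge1$, and $\kappa'=\frac12\ln\frac54$ ($\approx0.161$ bit) if $b<1$. Every $(R_1,R_2,R_3)\in\mathcal K$ satisfies
\[
\big([R_1-\kappa']^+,\ [R_2-\kappa]^+,\ R_3\big)\in\mathcal S.
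\]
Moreover, $R_s\le C_s\le R_s+\kappa$ for every $b$.
\end{theorem}
\begin{IEEEproof}
By the definition of $x$, we have $h(\sqrt aX_1^n+\sqrt aZ|W_1)=\frac n2\ln2\pi e(ax+a)$. The conditional EPI then yields
\begin{equation}
h(\sqrt aX_1^n+\sqrt tZ|W_1)\le\tfrac n2\ln2\pi e(ax+t),\qquad 0<t\le a.\label{epi}
\end{equation}
Apply (\ref{replace0}) conditionally on $W_1$, with $N=S$ and $t=1+bP_2$. Together with (\ref{epi}), this gives
\begin{equation}
h(Y_2^n|W_1)\le\tfrac n2\ln2\pi e(1+ax+bP_2)+n\kappa.\label{hY2}
\end{equation}
Hence, by (\ref{F3}),
\begin{equation}
R_2+R_3\le\C(ax+bP_2)-\C(bv)+\C(v)+\kappa.\label{sum23}
\end{equation}
If $R_2\le\kappa$, the first claim holds because $(R_1,0,R_3)\in\mathcal S(x,P_2)$ by (\ref{F1}). We may thus assume $R_2>\kappa$ in proving it.

\emph{Case I}: $b\ge1$. Giving $X_2^n$ to receiver 2 and using (\ref{epi}) with $t=1$, we get $R_2\le\C(ax)$. With (\ref{F1}) and (\ref{sum23}), this shows that $(R_1,R_2-\kappa,R_3)\in\mathcal S(x,0)$.

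\emph{Case II}: $b<1$. Put $\theta=1+bv$ and $\omega=\theta/a\in(0,1]$. We bound $R_2$ in two ways. First, $h(S)\ge\frac n2\ln2\pi e\theta$ by (\ref{stam}). Thus (\ref{F2}), (\ref{hY2}) and $1+bP_2\le a$ give
\begin{equation}
R_2\le\tfrac12\ln\tfrac{ax+a}{\theta}+\kappa=\C\left(\tfrac{a(x+1-\omega)}{\theta}\right)+\kappa.\label{R2a}
\end{equation}
Second,
\[
nR_2\le I(X_1^n;Y_1^n|W_1)+I(X_1^n;Y_2^n|W_1,Y_1^n).
\]
By (\ref{stam}) and Jensen's inequality, the Fisher information of $Y_1^n$ given $W_1$ has mean at least $n/(1+x)$. By (\ref{brown}), $E\Var(X_1^n|W_1,Y_1^n)\le nx/(1+x)$. The vector $S$ is independent of $(X_1^n,W_1,Y_1^n)$, so (\ref{fisher1}) applies conditionally on $(W_1,Y_1^n)$. Since $\C$ is concave,
\begin{equation}
R_2\le\C(x)+\C\left(\tfrac{ax}{(1+x)\theta}\right)+\kappa=\C\left(\tfrac{a(x+x\omega)}{\theta}\right)+\kappa.\label{R2b}
\end{equation}
Averaging $1-\omega$ and $x\omega$ with weights $x$ and $1$ shows that $\min\{1-\omega,x\omega\}\le x/(1+x)$. Put $\tilde x=\min\{P_1,\ x+x/(1+x)\}$. Then (\ref{F4}), (\ref{R2a}) and (\ref{R2b}) imply $R_2-\kappa\le\C(a\tilde x/\theta)$. Also $\tilde x\ge x$ and
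\[
\C(\tilde x)-\C(x)\le\C\left(\tfrac{x}{(1+x)^2}\right)\le\tfrac12\ln\tfrac54.
\]
With (\ref{F1}) and (\ref{sum23}), we obtain $([R_1-\kappa']^+,R_2-\kappa,R_3)\in\mathcal S(\tilde x,v)$.

For the sum capacity, add the bound on $R_1$ in (\ref{F1}) to (\ref{sum23}). The function $\C(ax+bP_2)-\C(x)$ is non-decreasing in $x$ because $a\ge1+bP_2$. Hence
\[
R_1+R_2+R_3\le\C(aP_1+bP_2)+\C(v)-\C(bv)+\kappa.
\]
For $b<1$, the right-hand side is largest at $v=P_2$, where it equals $R_s+\kappa$. For $b\ge1$, it equals $\C(aP_1+bP_2)+\kappa$. In that case (\ref{F1}) and $R_2\le\C(ax)$ also give $R_1+R_2+R_3\le\C(aP_1)+\C(P_2)$.
\end{IEEEproof}

We next show that $\kappa$ is the true worst-case loss. For $b=1$, Theorem \ref{thm:replace} identifies the sum capacity up to an error that vanishes as $P_1$ grows.

\begin{theorem}\label{thm:sharp}
Let $b=1$ and $a\ge1+P_2$. Let $y\in(0,1)$ solve $a(1-y)e^y=1$, and put
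\[
C^*=\C(P_1)+\tfrac12\ln a+\frac{P_2}{2ae^y}.
\]
Then $C^*-\C(1/P_1)\le C_s\le C^*$.
\end{theorem}
\begin{IEEEproof}
Apply (\ref{replace}) conditionally on $W_1$, with $X=\sqrt aX_1^n$, $N=X_2^n$ and $t=a$. This gives
\[
h(Y_2^n|W_1)\le\tfrac n2\ln2\pi ea(1+x)+\frac{nP_2}{2ae^y},
\]
and the upper bound follows from (\ref{F1}) and (\ref{F3}).

For the lower bound, let $K=ae^y$, so that $K-1=Ky$. Let $\tau=P_2/(K-1)$, which is less than $1$. During a fraction $\tau$ of the block, transmitter 2 uses power $K-1$ and transmitter 1 serves only receiver 1. The sum rate there is $\C(P_1)+\frac12\ln a+\frac y2$. During the rest, transmitter 2 is silent and transmitter 1 serves only receiver 2, at rate
\[
\C(aP_1)\ge\C(P_1)+\tfrac12\ln a-\C(1/P_1).
\]
Averaging and using $\tau y=P_2/K$ completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor:sharp}
The supremum of $C_s-R_s$ over all GBICs with $a\ge1+bP_2$ equals $\kappa$. In neither statement of Theorem \ref{thm:gap} can $\kappa$ be replaced by a smaller constant.
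\end{corollary}
\begin{IEEEproof}
Take $b=1$ and $a=1+P_2$. Then $R_s\le\C(aP_1+P_2)=\C(P_1)+\frac12\ln a$. Since $y<1$, Theorem \ref{thm:sharp} gives
\[
C_s-R_s\ge\frac{\kappa P_2}{1+P_2}-\C(1/P_1),
\]
which tends to $\kappa$ as $P_1,P_2\to\infty$. As $\kappa'=0$ for $b=1$, a smaller constant in the statement on the region would give the same smaller constant for the sum capacity.
\end{IEEEproof}

The failure of $\mathcal S$ to be exact is not confined to $b=1$.

\begin{proposition}\label{prop:strict}
If $a>1+bP_2$ and $1\le b<1+aP_1$, then $\mathcal S\ne\mathcal K$.
\end{proposition}
\begin{IEEEproof}
Choose $x\in(0,P_1)$ with $b<1+ax$. On the two halves of the block, use the scheme for $\mathcal S(x\pm\epsilon,0)$ with power $P_2\mp a\epsilon/b$ at transmitter 2. For small $\epsilon>0$, each half achieves $R_1=\C(P_1)-\C(x\pm\epsilon)$ and $R_2+R_3=\C(ax+bP_2)$. By strict concavity, the average of $R_1$ exceeds $\C(P_1)-\C(x)$. Now suppose the averaged triple lies in some $\mathcal S(x',v)$. Since $\C(v)\le\C(bv)$, its value of $R_2+R_3$ forces $x'\ge x$. Then $R_1\le\C(P_1)-\C(x)$, a contradiction.
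\end{IEEEproof}

\subsection{GBIC with $a<1+bP_2$}
For $b\le1$, the constant gap for the sum capacity extends to all remaining values of $a$.

\begin{proposition}
If $b\le1$ and $a<1+bP_2$, then $0\le C_s-\C(P_1)-\C(P_2)\le\kappa$.
\end{proposition}
\begin{IEEEproof}
The lower bound is achieved with $R_2=0$. Let $t=1+bP_2>a$. By (\ref{replace0}) and data processing,
\[
h(Y_2^n|W_1)\le I(X_1^n;\sqrt aX_1^n+\sqrt tZ|W_1)+\tfrac n2\ln2\pi et+n\kappa\le n\C(x)+\tfrac n2\ln2\pi et+n\kappa.
\]
Insert this into (\ref{F3}), use $\C(v)-\C(bv)\le\C(P_2)-\C(bP_2)$, and add the bound on $R_1$ in (\ref{F1}).
\end{IEEEproof}

\section{Exact Capacity Results under Weak Interference}
In this section, we consider the face $R_1=0$ of the capacity region, where (\ref{fisher2}) removes the gap entirely. No assumption on $a$ is needed.

\begin{theorem}\label{thm:Z}
Let $b<1$.
\begin{enumerate}
\item A pair $(R_2,R_3)$ with $R_2>\C(7)$, that is, with $R_2$ above $1.5$ bits, belongs to $\mathcal K_Z$ if and only if it belongs to $\mathcal Z$.
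\item If $aP_1\ge7(1+bP_2)$, then $\mathcal K_Z=\mathcal Z$.
\item For all parameters, $(R_2,R_3)\in\mathcal K_Z$ implies $([R_2-\kappa]^+,R_3)\in\mathcal Z$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Since $\mathcal Z\subseteq\mathcal K_Z$, only the converses are needed. We have $R_3\le\C(P_2)$. By (\ref{F3}) and the maximum entropy bound,
\[
R_2+R_3\le\C(aP_1+bP_2)-\C(bv)+\C(v).
\]
By Lemma \ref{lem:interferer}, we can apply (\ref{fisher2}) with $N=\sqrt aX_1^n$ and $\theta=1+bv$. For the same $v$, this gives
\[
R_2\le\max\left\{\C\left(\tfrac{aP_1}{1+bv}\right),\ \C(7)\right\}.
\]
If $R_2>\C(7)$, or if $aP_1\ge7(1+bP_2)$, the first term attains the maximum. Then $(0,R_2,R_3)\in\mathcal S(P_1,v)$, which proves parts 1 and 2. Part 3 follows in the same way from (\ref{F4}) if $R_2>\kappa$, and from $(0,0,R_3)\in\mathcal S(P_1,P_2)$ otherwise.
\end{IEEEproof}

\begin{remark}
Explicitly, the points
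\[
R_2=\C\left(\frac{aP_1}{1+bv}\right),\qquad R_3=\C(v)+\C\left(\frac{b(P_2-v)}{1+aP_1+bv}\right)
\]
lie on the boundary of the capacity region for all $v\in[0,P_2]$ with $aP_1>7(1+bv)$. The values $v=0$ and $v=P_2$ give the two known corners. Under the hypothesis of part 2, the whole curve between them is optimal. Neither power control nor non-Gaussian or multi-letter inputs can improve on it.
\end{remark}

\begin{remark}
Some hypothesis is needed in parts 1 and 2, because power control can enlarge $\mathcal Z$ at low rates \cite{Noiseberg,CGNN}. Part 3 shows that the possible gain is at most $0.266$ bit for one user. The earlier guarantee was half a bit for each user \cite{ETW}.
\end{remark}

\section{Conclusion}
We have shown that, for a GBIC with $a\ge1+bP_2$, the worst-case loss of superposition coding with rate splitting is exactly $\frac{\log_2e}{2e}$ bit in sum rate. The same constant bounds the distance to the capacity region for every interference strength. For weak interference, we have determined the capacity region of the embedded GZIC above a rate of $1.5$ bits, and completely when $aP_1\ge7(1+bP_2)$. The GZIC boundary at lower rates remains open, as does the exact region for $R_1>0$. We do not claim that $\kappa'$ is optimal. The best constant in (\ref{fisher2}) lies between $3.92$ and $7$.

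\appendices
\section{Proof of Theorem \ref{thm:replace}}\label{app:replace}
The idea is to exchange $N$ gradually for Gaussian noise. The following lemma controls the rate at which entropy changes along the way.

\begin{lemma}\label{lem:corr}
Let $X$ and $M$ be bounded and independent, let $r>0$, and put $Y=X+M+\sqrt rZ$. Let $\rho$ be the score of $Y$ evaluated at $Y$. For every real $\lambda$,
\[
(2\lambda+r)E[\rho\cdot M]\le E|M|^2+\lambda^2J(Y).
\]
\end{lemma}
\begin{IEEEproof}
Let $T=X+\sqrt rZ$. Its score is $\rho_T(z)=(z-E[X|T=z])/r$, with Jacobian $I/r-\operatorname{Cov}(X|T=z)/r^2\preceq I/r$. Therefore
\begin{equation}
(\rho_T(z)-\rho_T(z'))\cdot(z-z')\le|z-z'|^2/r\qquad\text{for all }z,z'.\label{mono}
\end{equation}
Let $(T',M')$ be a conditionally independent copy of $(T,M)$ given $Y$, so that $T-T'=M'-M$. We have $\rho=E[\rho_T(T)|Y]$. Also $E[\rho_T(T)\cdot M]=0$, because $\rho_T(T)$ is centered and independent of $M$. Hence
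\[
\tfrac12E\big[(\rho_T(T)-\rho_T(T'))\cdot(T-T')\big]=-E[(\rho_T(T)-\rho)\cdot M]=E[\rho\cdot M].
\]
By (\ref{mono}), and since $\rho$ is a function of $Y$,
\[
rE[\rho\cdot M]\le\tfrac12E|M-M'|^2=E\big|M-E[M|Y]\big|^2\le E|M-\lambda\rho|^2.
\]
Expanding the last square proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:replace}]
First let $y<1$. For $r>0$, the entropy $h(\xi+\sqrt rZ)$ is continuous under mean-square convergence of $\xi$ \cite{PW}. By truncation, we may therefore assume that $X$ and $N$ are bounded. The entropy of $Y=X+\alpha N+\sqrt rZ$ is then continuously differentiable in $(\alpha,r)\in\mathbb R\times(0,\infty)$. Differentiation under the integral sign gives (see also \cite{PV})
\[
\partial_\alpha h(Y)=E[\rho\cdot N],\qquad \partial_rh(Y)=\tfrac12J(Y).
\]
For $s\in[0,y]$, choose
\[
r=t(1-s)e^s,\qquad \alpha^2=\frac{se^s}{ye^y},\qquad \lambda=tse^s,\qquad M=\alpha N.
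\]
For $s>0$, we have $dr/ds=-\lambda$ and $\frac{d\ln\alpha}{ds}=\frac{1+s}{2s}=\frac{2\lambda+r}{2\lambda}$. By Lemma \ref{lem:corr},
\[
\frac{d}{ds}h(Y)=\frac{(2\lambda+r)E[\rho\cdot M]-\lambda^2J(Y)}{2\lambda}\le\frac{\alpha^2E|N|^2}{2\lambda}=\frac{E|N|^2}{2tye^y}.
\]
At $s=0$, $Y=X+\sqrt tZ$. At $s=y$, $Y$ is the vector on the left of (\ref{replace}). Integration proves (\ref{replace}) for $y<1$. The left-hand side is at least $h(X+N)$, so letting $y\uparrow1$ gives the case $y=1$, and with it (\ref{replace0}).
\end{IEEEproof}

\section{Proof of Inequality (\ref{fisher2})}\label{app:fisher}
We construct side information $A$ such that the conditional entropy of $S$ is large compared with its conditional variance. The variable $A$ is the optimal reproduction in a quadratic rate-distortion problem for $S$, and we use the classical optimality conditions for that problem \cite{Csiszar}. The conditional laws of $S$ are then subgaussian, and we show that they satisfy an improved logarithmic Sobolev inequality. Gaussian mixtures were linked to near-equality in the logarithmic Sobolev inequality in \cite{ELS}.

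Let $\mathcal D$ be the set of densities $f$ with finite second moment and $\sqrt f\in H^1(\mathbb R^n)$. For $f\in\mathcal D$, let $m_f$ be its mean, $V(f)$ the trace of its covariance, and $J(f)=4\int|\nabla\sqrt f|^2$. The entropy $h(f)$ is finite by (\ref{stam}). Put
\begin{align*}
d_t(f)&=D\big(f\,\|\,\varphi_t(\cdot-m_f)\big)=\tfrac n2\ln2\pi t+\tfrac{1}{2t}V(f)-h(f),\\
j(f)&=\int|\nabla\ln f(z)+z-m_f|^2f(z)\,dz=J(f)-2n+V(f).
\end{align*}
We use the following theorem of Fathi, Indrei and Ledoux \cite[Theorem 1]{FIL}. If $f$ satisfies the Poincar\'e inequality $\lambda\int\psi^2f\le\int|\nabla\psi|^2f$ for all smooth $\psi$ with $\int\psi f=0$, then
\begin{equation}
d_1(f)\le\frac{c(\lambda)}2j(f),\qquad c(\lambda)=\frac{1-\lambda+\lambda\ln\lambda}{(1-\lambda)^2}.\label{FIL}
\end{equation}
No smoothness of $f\in\mathcal D$ is needed here. Indeed, $f*\varphi_\eta$ satisfies the Poincar\'e inequality with $(\lambda^{-1}+\eta)^{-1}$ in place of $\lambda$, its Fisher information is at most $J(f)$, and its entropy and variance converge to those of $f$ as $\eta\downarrow0$.

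\begin{lemma}\label{lem:lsi}
Let $g$ be positive and continuous, with $g*\varphi_5\le1$ everywhere. If $f_0=g\,\varphi_5(\cdot-m)$ belongs to $\mathcal D$ and has mean $m$, then
\[
d_1(f_0)\le\tfrac{105}{256}\,j(f_0).
\]
\end{lemma}
\begin{IEEEproof}
Put $\Lambda(f)=105j(f)-256d_1(f)$. Comparing the coefficients of $J$, $V$ and $h$ gives
\[
\Lambda(f)=105J(f)+26h(f)-230d_5(f)+c_n,
\]
where $c_n$ depends only on $n$. For $\epsilon>0$, let $g_\epsilon(z)=\min\{g(z),1/\epsilon\}e^{-\epsilon|z|^2}$, and define
\[
F_\epsilon(f)=105J(f)+26h(f)-230\int f\ln g_\epsilon+c_n,\qquad f\in\mathcal D.
\]
By Jensen's inequality, $\int f\ln g_\epsilon-d_5(f)\le\ln\,(g_\epsilon*\varphi_5)(m_f)\le0$. Thus
\begin{equation}
F_\epsilon(f)\ge\Lambda(f)\qquad\text{for all }f\in\mathcal D.\label{FL}
\end{equation}
On the other hand, $\ln g$ is $f_0$-integrable and $\int f_0\ln g=d_5(f_0)$. By dominated convergence, $F_\epsilon(f_0)\to\Lambda(f_0)$ as $\epsilon\downarrow0$. It therefore suffices to prove $\inf_{\mathcal D}F_\epsilon\ge0$.

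\emph{Step 1: $F_\epsilon$ has a minimizer.} We have $-\ln g_\epsilon(z)\ge\epsilon|z|^2+\ln\epsilon$. Together with (\ref{stam}), this shows that $F_\epsilon$ is bounded below and that a minimizing sequence $f_k$ has bounded Fisher information and bounded second moment. By Rellich's theorem and tightness, a subsequence of $\sqrt{f_k}$ converges to some $\sqrt{f_*}$ weakly in $H^1$, strongly in $L^2$ and almost everywhere, with $f_*\in\mathcal D$.

The term $J$ is weakly lower semicontinuous. Fatou's lemma applies to $-\int f\ln g_\epsilon$ and to $\int f[-\ln f]^+$. By Sobolev's inequality and interpolation, $f_k\to f_*$ in $L^{1+\eta}$ for some $\eta>0$. Since $f[\ln f]^+\le f^{1+\eta}/\eta$, the integrals $\int f_k[\ln f_k]^+$ converge to $\int f_*[\ln f_*]^+$. Hence $f_*$ minimizes $F_\epsilon$.

\emph{Step 2: the minimizer satisfies a Poincar\'e inequality.} Let $\psi$ be smooth and bounded, with $\int\psi f_*=0$ and $\int|\nabla\psi|^2f_*<\infty$. For small $|\tau|$, the density $f^\tau=(1+\tau\psi)f_*$ is in $\mathcal D$. Direct expansion gives
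\begin{align*}
J(f^\tau)+J(f^{-\tau})-2J(f_*)&=2\tau^2\int|\nabla\psi|^2f_*+o(\tau^2),\\
h(f^\tau)+h(f^{-\tau})-2h(f_*)&=-\tau^2\int\psi^2f_*+o(\tau^2).
\end{align*}
The remaining terms of $F_\epsilon$ are affine in $f$. Minimality therefore implies $105\int|\nabla\psi|^2f_*\ge13\int\psi^2f_*$. Truncation extends this to all smooth $\psi$ of mean zero.

\emph{Step 3: conclusion.} Since $\ln\frac{105}{13}>2$,
\[
c\left(\tfrac{13}{105}\right)=\frac{105\,(92-13\ln\frac{105}{13})}{92^2}<\frac{105\cdot66}{92^2}<\frac{105}{128}.
\]
So (\ref{FIL}) gives $\Lambda(f_*)\ge0$, and (\ref{FL}) gives $\min F_\epsilon=F_\epsilon(f_*)\ge0$.
\end{IEEEproof}

\begin{lemma}\label{lem:aux}
Let $S$ have a smooth positive density $p$, with $J(S)\le n$. Then there are a random vector $A$, jointly distributed with $S$, and a number $\delta\ge0$ such that
\[
E\Var(S|A)=n(1+\delta),\qquad h(S|A)\ge\frac n2\left(\ln2\pi e+\frac\delta8\right).
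\]
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: construction of $A$.} Maximize $E\ln(\nu*\varphi_5)(S)$ over all sub-probability measures $\nu$ on $\mathbb R^n$. This set is vaguely compact. The objective is finite at a point mass and, by Fatou's lemma, upper semicontinuous. Hence a maximizer $\nu$ exists, and it has total mass one. Put $q=\nu*\varphi_5$ and $g=p/q$.

Fix $m\in\mathbb R^n$ and mix $\nu$ with a point mass at $m$, with weight $\tau\in(0,1)$. Optimality gives
\[
E\ln\left(1-\tau+\tau\,\frac{\varphi_5(S-m)}{q(S)}\right)\le0.
\]
Dividing by $\tau$, letting $\tau\downarrow0$ and using Fatou's lemma, we obtain $(g*\varphi_5)(m)\le1$. Since $\int(g*\varphi_5)\,d\nu=\int gq=1$, equality holds for $\nu$-almost every $m$. For these $m$, the function $f_m=g\,\varphi_5(\cdot-m)$ is a probability density, and $\int f_m\,\nu(dm)=p$. We may therefore let $A$ have law $\nu$ and let $S$ have conditional density $f_A$.

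For every $\xi\in\mathbb R^n$,
\[
\int e^{\xi\cdot(z-m)}f_m(z)\,dz=e^{5|\xi|^2/2}(g*\varphi_5)(m+5\xi)\le e^{5|\xi|^2/2}.
\]
Expanding at $\xi=0$ shows that $f_m$ has mean $m$ and that $V(f_m)\le5n$.

\emph{Step 2: comparison of Fisher informations.} Let $\rho=-\nabla\ln p(S)$ and
\begin{equation}
\rho_A=-\nabla\ln f_A(S)=\tfrac15(S-A)-\nabla\ln g(S).\label{rhoA}
\end{equation}
Given $S=z$, the law of $A$ is $\varphi_5(z-m)\nu(dm)/q(z)$. It follows that $-\nabla\ln q(S)=\frac15E[S-A|S]$, and hence $E[\rho_A|S]=\rho$. It also follows that $\nabla\ln g(S)$ and $\rho_A$ are square integrable, so $f_A\in\mathcal D$ almost surely.

Write $\bar J$, $\bar V$, $\bar\jmath$ and $\bar d$ for the means of $J(f_A)$, $V(f_A)$, $j(f_A)$ and $d_1(f_A)$. The conditional mean $\rho$ is the best estimator of $\rho_A$ from $S$. Comparing it with the estimator $-\frac54\nabla\ln g(S)$ and using (\ref{rhoA}), we get
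\[
\bar J-J(S)=E|\rho_A-\rho|^2\le E\left|\rho_A+\tfrac54\nabla\ln g(S)\right|^2=\tfrac1{16}E|S-A-\rho_A|^2=\tfrac1{16}\bar\jmath.
\]
Define $\delta$ by $\bar V=n(1+\delta)$. Since $\bar\jmath=\bar J-2n+\bar V$ and $J(S)\le n$, the last display gives $\frac{15}{16}\bar\jmath\le n\delta$. In particular, $\delta\ge0$.

\emph{Step 3: the entropy bound.} Lemma \ref{lem:lsi} applies to almost every $f_A$. Thus
\[
\bar d\le\frac{105}{256}\cdot\frac{16}{15}\,n\delta=\frac7{16}n\delta,
\]
and
\[
h(S|A)=\tfrac n2\ln2\pi+\tfrac12\bar V-\bar d\ge\tfrac n2\ln2\pi e+\tfrac1{16}n\delta.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of (\ref{fisher2})]
By scaling $S$ and $N$, we may assume $\theta=1$. Take $A$ from Lemma \ref{lem:aux}, with $(S,A)$ independent of $N$. Then
\[
I(N;S+N)\le I(N;S+N|A)=h(S+N|A)-h(S|A).
\]
The maximum entropy bound gives $h(S+N|A)\le\frac n2\ln2\pi e(1+Q+\delta)$. Using Lemma \ref{lem:aux} and $\delta/8\ge\ln(1+\delta/8)$, we conclude that
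\[
\frac1nI(N;S+N)\le\frac12\ln\frac{(1+Q)+\delta}{1+\delta/8}\le\frac12\ln\max\{1+Q,\ 8\}.
\]
\end{IEEEproof}

\end{document}
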